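\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\del{{\partial}}
\def\s{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\Tors{{\textup{Tors}}}

\begin{document}

\title[Sharp fillings and alternating links]{Sharp fillings, regular matroids, and alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the intersection lattices that occur when a rational homology sphere bounds a sharp 4-manifold with each of its orientations. They are exactly the flow and cut lattices of regular matroids. It follows that a Seifert fibered L-space over $S^2$, or more generally the link of a rational surface singularity, has two such fillings only if it is the branched double-cover of an alternating link. As an application, we prove a conjecture of Greene and Owens for Montesinos knots: a Montesinos knot which is ribbon concordant to an alternating knot is alternating.
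\end{abstract}

\maketitle

\section{Introduction.}

Ozsv\'ath and Szab\'o singled out sharp 4-manifolds in their work on unknotting numbers \cite{os:unknotting}. These are the fillings of a 3-manifold from which one can read off all of its correction terms. Recall that if a rational homology sphere $Y$ bounds a negative definite 4-manifold $X$, then every spin$^c$ structure $\ft$ on $X$ satisfies
\begin{equation}\label{e: os}
c_1(\ft)^2 + b_2(X) \leq 4d(Y,\ft|_Y)
\end{equation}
\cite[Theorem 9.6]{os:absgr}.

\begin{defin}
The manifold $X$ is {\em sharp} if every spin$^c$ structure on $Y$ has an extension $\ft$ which attains equality in \eqref{e: os}. The manifold $Y$ is {\em doubly sharp} if $Y$ and $-Y$ both bound sharp 4-manifolds.
\end{defin}

The {\em lattice of $X$} is the group $H_2(X)/\Tors$, equipped with the negative of the intersection pairing. The basic example is the branched double-cover $\Sigma(L)$ of a non-split alternating link $L$, about which the following is known:

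\begin{enumerate}
\item it is an L-space \cite[Proposition 3.3]{os:doublecover};
\item it is doubly sharp, and the lattices of the two fillings are the lattices of integer flows and cuts on a Tait graph of $L$ \cite[Theorem 3.4]{os:doublecover}; and
\item its correction terms determine $L$ up to mutation among alternating links \cite[Theorem 1.1]{g:mutation}.
\end{enumerate}

How much of this structure is forced by double sharpness alone? In proving (3), Greene put the question in terms of lattices. The {\em $d$-invariant} of a positive definite integral lattice $\Lambda$ assigns to each class of characteristic covectors $\xi$ modulo $2\Lambda$ the minimum of $(|\xi|^2 - \operatorname{rk} \Lambda)/4$. Two lattices have {\em opposite} $d$-invariants if an isomorphism between their torsors of classes carries one function to the negative of the other. Greene showed that two such lattices are orthogonal complements of one another in some $\Z^n$. He showed that the flow and cut lattices of a graph form such a pair, and that the lattices spanned by $(1,2)$ and $(-2,1)$ do not \cite[Sections 2 and 3]{g:mutation}. This leaves the problem of finding all such pairs, which we solve here.

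\begin{defin}
A {\em circuit} of a subspace $V \subset \R^n$ is a non-zero vector in $V$ whose support is minimal under inclusion. The subspace is {\em regular} if every circuit is a multiple of a vector in $\{0,\pm1\}^n$. In this case $V \cap \Z^n$ and $V^\perp \cap \Z^n$ form a {\em regular pair} of lattices.
\end{defin}

By the work of Tutte, the regular subspaces are the kernels of totally unimodular matrices, and $V^\perp$ is regular whenever $V$ is \cite{tutte}. Thus a regular pair consists of the flow and cut lattices of a regular matroid.

\begin{thm}\label{thm: regular}
The following are equivalent for positive definite integral lattices $\Lambda$ and $\Lambda'$:
\begin{enumerate}
\item they are the lattices of sharp 4-manifolds $X$ and $X'$ with $\del X = -\del X'$;
\item they have opposite $d$-invariants; and
\item they are isometric to a regular pair.
\end{enumerate}
\end{thm}

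The proof glues $X$ to $X'$ and applies Donaldson's diagonalization theorem \cite{donaldson}. A convexity argument then shows that the resulting splitting of $\R^n$ is regular.

For links of singularities, this algebraic constraint determines the topology. N\'emethi proved that the link of a normal surface singularity is an L-space iff the singularity is rational \cite{n:lspace}. The minimal resolution of a rational singularity is a plumbing of spheres along a tree, with weights $-w(v) \leq -2$. A vertex $v$ is {\em bad} if its degree exceeds $w(v)$.

\begin{thm}\label{thm: singularity}
The following are equivalent for the link $Y$ of a rational surface singularity:
\begin{enumerate}
\item $-Y$ bounds a sharp 4-manifold;
\item the minimal resolution graph has no bad vertex; and
\item $Y$ is the branched double-cover of an alternating link.
\end{enumerate}
In particular, a Seifert fibered L-space over $S^2$ is doubly sharp iff it is the branched double-cover of an alternating link.
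\end{thm}

Sharp fillings were previously ruled out for one orientation of $\Sigma(8_{20})$ by Greene \cite[Proposition 7.3]{g:3braids}, and for positive surgeries of slope less than $rs-1$ on the torus knot $T_{r,s}$ by McCoy \cite[Proposition 5.7]{mccoy}. Condition (2) says that the fundamental cycle is reduced. Ghiggini-Golla-Plamenevskaya characterized the same singularities by the planarity of the canonical contact structure \cite{ggp}.

Our application concerns ribbon concordance. A cobordism from $Y_1$ to $Y_2$ is {\em ribbon} if it is built on $Y_1$ from 1- and 2-handles, and a concordance from $K_1$ to $K_2$ is {\em ribbon} if it has no local maxima. Greene-Owens conjectured that $K_1$ must be alternating if $K_2$ is. They made the parallel conjecture for ribbon rational homology cobordisms to branched double-covers of alternating links \cite{go}. They note that both hold when the target is a 2-bridge link or a lens space. The next result allows an arbitrary alternating target.

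\begin{thm}\label{thm: ribbon}
\hfill
\begin{enumerate}
\item Suppose that there is a ribbon $\Z/2\Z$-homology cobordism from $Y$ to the branched double-cover of a non-split alternating link. If $Y$ or $-Y$ is the link of a normal surface singularity, then $Y$ is the branched double-cover of an alternating link.
\item A Montesinos knot which is ribbon concordant to an alternating knot is alternating.
\end{enumerate}
\end{thm}

We do not settle the Greene-Owens conjectures beyond these classes. The three theorems are proved in Section \ref{s: main}. In Section \ref{s: discussion} we compare them with other obstructions and propose an extension to graph manifolds.

\section{Proofs of the main results.}\label{s: main}

All manifolds are smooth, compact, connected, and oriented. Negative definite 4-manifolds are assumed to have $b_1 = 0$, as can always be arranged by surgery on loops. Floer homology has $\Z/2\Z$ coefficients, and ordinary (co)homology has integer coefficients. We write $e_1,\dots,e_n$ for the standard basis of $\Z^n$. A vector in $\Z^n$ is {\em odd} if all of its entries are odd, and it is a {\em sign vector} if they all equal $\pm 1$. An odd vector $c$ has $|c|^2 \geq n$, with equality exactly for the sign vectors.

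All three theorems rest on the following lemma. Its condition (a) says that $\Lambda \oplus \Lambda'$ is {\em cubiquitous}, a notion which originates in \cite{gj} and is named in \cite{go}. Condition (c) is a form of Minty's painting lemma \cite{minty}. The new implication is (a)$\implies$(b). Gioan-Yuen have a different characterization of regularity in a similar spirit, which counts the orientations of a matroid up to reversal of circuits and cocircuits \cite{gy}.

\begin{lem}\label{l: key}
Let $V \subset \R^n$ be a subspace spanned by integer vectors, and set $\Lambda = V \cap \Z^n$ and $\Lambda' = V^\perp \cap \Z^n$. The following are equivalent:
\begin{itemize}
\item[(a)] every odd vector is congruent to a sign vector modulo $2(\Lambda \oplus \Lambda')$;
\item[(b)] $V$ is regular; and
\item[(c)] for every sign vector $\epsilon$ and index $j$, there exists $x \in \Lambda \cup \Lambda'$ with $x_j = \epsilon_j$ and $x_i \in \{0,\epsilon_i\}$ for all $i$.
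\end{itemize}
\end{lem}

\begin{proof}
Each condition is preserved by changing the signs of the coordinates.

(a)$\implies$(b). Let $u$ be a circuit of $V$ with support $S$. By minimality, every vector of $V$ supported in $S$ is a multiple of $u$. We may assume that $u_i > 0$ for all $i \in S$. Fix $j \in S$. We will show that $u_i \leq u_j$ for all $i \in S$. Since $j$ is arbitrary, it follows that the non-zero entries of $u$ are all equal.

Let $\epsilon$ be any sign vector which equals $1$ on $S$, and put $c = \epsilon + 2e_j$, so that $|c|^2 = n+8$. For $x \in \Z^n$, define
\[
f(x) = c \cdot x - |x|^2 = x_j(3-x_j) + \sum_{i \neq j} x_i(\epsilon_i - x_i).
\]
The first term equals $2$ when $x_j \in \{1,2\}$ and is non-positive otherwise. Each remaining term vanishes when $x_i \in \{0,\epsilon_i\}$ and is at most $-2$ otherwise. Hence $f(x) > 0$ only if
\begin{equation}\label{e: box}
x_j \in \{1,2\} \quad \text{and} \quad x_i \in \{0,\epsilon_i\} \text{ for all } i \neq j.
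\end{equation}
By (a), there exist $\lambda \in \Lambda$ and $\lambda' \in \Lambda'$ for which $c - 2\lambda - 2\lambda'$ is a sign vector. As $\lambda \cdot \lambda' = 0$, we have
\[
n = |c - 2\lambda - 2\lambda'|^2 = n + 8 - 4f(\lambda) - 4f(\lambda').
\]
Thus one of $\lambda$ and $\lambda'$ satisfies \eqref{e: box}. A vector satisfying \eqref{e: box} pairs positively with $u$, so it cannot lie in $V^\perp$. We have therefore found, for each $\epsilon$, a vector $x^\epsilon \in \Lambda$ satisfying \eqref{e: box}.

We claim that some convex combination $z$ of the vectors $x^\epsilon$ is supported in $S$. If not, then the convex hull of these vectors is disjoint from the coordinate subspace $\R^S$. Separating the two gives a vector $y \in \R^n$ which vanishes on $S$ and satisfies $y \cdot x^\epsilon < 0$ for every $\epsilon$. But we may choose $\epsilon$ so that $\epsilon_i y_i \geq 0$ for all $i \notin S$, and then $y \cdot x^\epsilon \geq 0$ by \eqref{e: box}. This contradiction proves the claim.

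By \eqref{e: box}, we have $z_j \geq 1$ and $z_i \leq 1$ for all $i \in S - \{j\}$. Since $z$ lies in $V$, it is a positive multiple of $u$. Hence $u_i \leq u_j$ for all $i \in S$.

(b)$\implies$(c). We may assume that $\epsilon = (1,\dots,1)$. By Farkas' lemma, one of $V$ and $V^\perp$ contains a vector $x$ with non-negative entries and $x_j > 0$. Call this subspace $U$, and choose such an $x \in U$ with minimal support. If $x$ were not a circuit, then the vectors of $U$ supported in the support of $x$ would form a space of dimension at least two, which would contain some $y \neq 0$ with $y_j = 0$. Adding a suitable multiple of $y$ to $x$ would then shrink its support while keeping it non-negative. So $x$ is a circuit. As $U$ is regular, a multiple of $x$ lies in $\{0,1\}^n$ and has $j^{th}$ entry $1$.

(c)$\implies$(a). Let $c$ be an odd vector of least norm in its class, and let $\epsilon_i$ be the sign of $c_i$. If $|c_j| \geq 3$ for some $j$, then the vector $x$ provided by (c) satisfies $c \cdot x \geq |x|^2 + 2$. Thus $|c - 2x|^2 < |c|^2$, a contradiction.
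\end{proof}

Now let $X$ and $X'$ be negative definite 4-manifolds for which $\del X = -\del X' = Y$ is a rational homology sphere, and put $Z = X \cup X'$. Donaldson's theorem identifies the lattice of $Z$ with $\Z^n$, where $n = b_2(X) + b_2(X')$. The lattices $\Lambda$ and $\Lambda'$ of $X$ and $X'$ become orthogonal sublattices of complementary rank. Using Poincar\'e duality and discarding torsion, we regard the first Chern class of a spin$^c$ structure on $Z$ as an odd vector. Every odd vector arises in this way.

The kernel of the restriction map $H^2(Z) \to H^2(Y)$ is the image of $H^2(Z,Y) \cong H_2(X) \oplus H_2(X')$. Therefore, for any spin$^c$ structure $\ft$ on $Z$,
\begin{equation}\label{e: coset}
\{ c_1(\ft') \; : \; \ft'|_Y = \ft|_Y \} = c_1(\ft) + 2(\Lambda \oplus \Lambda').
\end{equation}

\begin{prop}\label{p: glue}
If $X$ and $X'$ are sharp, then $\Lambda, \Lambda' \subset \Z^n$ is a regular pair.
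\end{prop}

\begin{proof}
We first show that both sublattices are primitive, by the argument of \cite[Lemma 2.1]{g:thin}. Every spin$^c$ structure on $Y$ extends over $X'$, so $H^2(X') \to H^2(Y)$ is onto. By the Mayer-Vietoris sequence, so is $H^2(Z) \to H^2(X)$. Thus every homomorphism $\Lambda \to \Z$ extends to $\Z^n$, and $\Lambda = V \cap \Z^n$, where $V$ is the real span of $\Lambda$. By symmetry, $\Lambda' = V^\perp \cap \Z^n$.

Let $c = c_1(\ft)$ be an odd vector, and put $\s = \ft|_Y$. Choose extensions of $\s$ over $X$ and over $X'$ which attain equality in \eqref{e: os}, and glue them to get a spin$^c$ structure $\ft'$ on $Z$. Then
\[
n - |c_1(\ft')|^2 = 4d(Y,\s) + 4d(-Y,\s) = 0,
\]
so $c_1(\ft')$ is a sign vector. By \eqref{e: coset}, condition (a) of Lemma \ref{l: key} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: regular}]
Proposition \ref{p: glue} gives (1)$\implies$(3).

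(3)$\implies$(1). Let $\Lambda, \Lambda' \subset \Z^n$ be a regular pair. The manifold $Z = \#^n \overline{\mathbb{CP}}{}^2$ has a handle decomposition with one 0-handle, $n$ 2-handles, and one 4-handle. A basis of $\Lambda$ extends to a basis of $\Z^n$, and after handle slides we may assume that the 2-handles represent this basis. Let $X$ be the union of the 0-handle and the 2-handles representing the basis of $\Lambda$, and let $X'$ be the union of the remaining handles.

Both pieces are simply connected and negative definite, and $Y = \del X$ is a rational homology sphere. It follows that every spin$^c$ structure on $Y$ extends over both pieces, and hence over $Z$. The lattice of $X$ is $\Lambda$. The lattice of $X'$ is primitive, as in the proof of Proposition \ref{p: glue}, so it equals $\Lambda'$.

By \eqref{e: coset} and Lemma \ref{l: key}(a), every spin$^c$ structure on $Y$ has an extension $\ft$ to $Z$ for which $c_1(\ft)$ is a sign vector. The inequalities \eqref{e: os} for $\ft|_X$ and $\ft|_{X'}$ add up to $0 \leq 0$. Hence both are equalities, and $X$ and $X'$ are sharp.

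(2)$\iff$(3). Call a characteristic covector of $\Lambda$ {\em short} if it has least norm in its class modulo $2\Lambda$. According to \cite[Proposition 2.7]{g:mutation}, the lattices have opposite $d$-invariants iff they can be realized as $V \cap \Z^n$ and $V^\perp \cap \Z^n$, with ranks summing to $n$, in such a way that every short covector of $\Lambda$ is the orthogonal projection of a sign vector. It suffices to check that this last condition is equivalent to Lemma \ref{l: key}(a). Let $\pi$ denote the projection to $V$. Since $\Lambda$ is primitive, $\pi$ maps the odd vectors onto the characteristic covectors of $\Lambda$.

Suppose that every short covector is the projection of a sign vector. Given an odd vector $c$, there is then a sign vector $c'$ with $\pi(c - c') \in 2\Lambda$. The integer vector $(c-c')/2$ has its $V$-component in $\Lambda$, so it has its $V^\perp$-component in $\Lambda'$. Thus (a) holds. Conversely, assume (a), and let $\xi$ be short. There exist a sign vector $c'$ and $\lambda \in \Lambda$ with $\xi = \pi(c') + 2\lambda$. Since $|\xi| \leq |\pi(c')|$, the odd vector $c' + 2\lambda$ satisfies $|c'+2\lambda|^2 \leq n$. It is therefore a sign vector, and it projects to $\xi$.
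\end{proof}

We need two facts about rational singularities. Let $X$ be a negative definite plumbing of spheres on a tree $\Gamma$ with weights $-w(v)$. The vertices form a basis for the lattice $\Lambda$ of $X$, with $|v|^2 = w(v)$, and $u \cdot v = -1$ or $0$ for distinct vertices according as they are adjacent or not. Define a characteristic covector $k$ by $k \cdot v = w(v) - 2$, and put
\[
\chi(x) = \tfrac12 \left( |x|^2 - k \cdot x \right), \quad x \in \Lambda.
\]
Suppose that $\Gamma$ is a resolution graph of a rational singularity. Then $\chi(x) \geq 1$ for every non-zero, non-negative integer combination $x$ of the vertices, by Artin's criterion \cite{artin}. Moreover, $X$ is sharp, by N\'emethi's calculation of the correction terms \cite[Theorem 8.3]{n:plumbed}.

\begin{proof}[Proof of Theorem \ref{thm: singularity}]
Let $X$ be the plumbing on the minimal resolution graph $\Gamma$.

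(1)$\implies$(2). Glue $X$ to a sharp filling of $-Y$. By Proposition \ref{p: glue}, the lattice $\Lambda$ belongs to a regular pair $\Lambda, \Lambda' \subset \Z^n$, so all three conditions of Lemma \ref{l: key} hold.

First, $\chi(x) > 0$ for every non-zero $x \in \Lambda$. To see this, write $x = x_+ - x_-$, where $x_\pm$ are non-negative combinations of disjoint sets of vertices. Then
\[
2\chi(x) = 2\chi(x_+) + |x_-|^2 + k \cdot x_- - 2 \, x_+ \cdot x_-.
\]
Each of the four terms is non-negative, the third because $w(v) \geq 2$ for all $v$. At least one of the first two is positive.

Next, choose an odd vector $c$ which projects to $k$. By Lemma \ref{l: key}(a), there is a sign vector $c' = c - 2\lambda - 2\lambda'$ with $\lambda \in \Lambda$ and $\lambda' \in \Lambda'$. The vector $c' + 2\lambda$ is odd, so
\[
n \leq |c' + 2\lambda|^2 = n + 4(k \cdot \lambda - 2|\lambda|^2) + 4|\lambda|^2 = n - 8\chi(\lambda).
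\]
Hence $\lambda = 0$, and $c'$ projects to $k$. Change the signs of the coordinates so that $c' = (1,\dots,1)$. Then
\begin{equation}\label{e: chi}
2\chi(x) = \sum_i x_i(x_i - 1) \quad \text{for all } x \in \Lambda.
\end{equation}
In particular, $\Lambda$ contains no non-zero vector of $\{0,1\}^n$. Lemma \ref{l: key}(c) therefore provides, for each index $i$, a vector
\[
\sigma^i \in \Lambda' \cap \{0,1\}^n \quad \text{with} \quad \sigma^i_i = 1.
\]
The sum $h$ of these vectors is orthogonal to $\Lambda$, and all of its entries are positive.

Each vertex $v$ has $\chi(v) = 1$. By \eqref{e: chi}, one of its entries equals $-1$ or $2$ and the rest equal $0$ or $1$. (The same two shapes occur for the symplectic plumbing trees of \cite{ssw}.) Since $h \cdot v = 0$, the exceptional entry is $-1$. Thus
\[
v = -e_{j(v)} + \sum_{i \in S(v)} e_i
\]
for some index $j(v)$ and some set $S(v)$ of size $w(v) - 1$ which does not contain $j(v)$.

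Let $u$ and $v$ be distinct vertices. We cannot have both $j(u) \in S(v)$ and $j(v) \in S(u)$, for then $u+v$ would be a non-zero vector with non-negative entries which is orthogonal to $h$. If $j(u) = j(v)$, then $u \cdot v = 1 + |S(u) \cap S(v)| > 0$, which is also impossible. Consequently, $j(u) \neq j(v)$ and
\[
0 \geq u \cdot v = |S(u) \cap S(v)| - \delta,
\]
where $\delta = 1$ if $j(u) \in S(v)$ or $j(v) \in S(u)$, and $\delta = 0$ otherwise.

We claim that $S(u)$ and $S(v)$ are disjoint. Suppose that both contain $i$. Then $\delta = 1$, say because $j(v) \in S(u)$. Note that $j(v) \neq i$. Put $\sigma = \sigma^i$. The equation $\sigma \cdot v = 0$ gives $\sigma_{j(v)} \geq \sigma_i = 1$, and then the equation $\sigma \cdot u = 0$ gives
\[
\sigma_{j(u)} \geq \sigma_i + \sigma_{j(v)} \geq 2.
\]
This contradicts $\sigma \in \{0,1\}^n$ and proves the claim.

It follows that each index lies in the support of at most two vertices: one in which the entry is $-1$, and one in which it is $1$. Every neighbor of $v$ shares an index with $v$, and distinct neighbors must share distinct indices with it. The support of $v$ has size $w(v)$, so $v$ is not bad.

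(2)$\implies$(3). This implication is well known. Add a vertex to $\Gamma$, and join it to each $v$ by $w(v) - \deg(v)$ edges. The result is a connected planar graph, so it is the Tait graph of a non-split alternating link $L$. Taking the new vertex as the root, the surgery description of $\Sigma(L)$ in \cite[Section 3]{os:doublecover} is the plumbing diagram for $\Gamma$, after mirroring $L$ if necessary.

(3)$\implies$(1). The alternating link is non-split because $Y$ is a rational homology sphere. Hence $Y$ is doubly sharp.

Finally, a Seifert fibered rational homology sphere over $S^2$ bounds a negative definite star-shaped plumbing with one of its orientations, and with that orientation it is the link of a normal surface singularity. If it is an L-space, then the singularity is rational \cite{n:lspace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ribbon}]
(1) Let $W$ be the cobordism from $Y$ to $\Sigma(L)$. Daemi, Lidman, Vela-Vick, and Wong proved that a ribbon $\Z/2\Z$-homology cobordism induces an injection on $\widehat{HF}$ \cite{dlvw}, and likewise on $HF^+$, where the image is a direct summand. Since $\Sigma(L)$ is an L-space, so is $Y$. The singularity is therefore rational.

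We check that $Y$ is doubly sharp. As $W$ has only 1- and 2-handles relative to $Y$, the group $H^3(W,Y)$ vanishes, so every spin$^c$ structure $\s$ on $Y$ extends over $W$. Let $\s'$ denote the restriction of an extension to $\Sigma(L)$. Because $W$ is a rational homology cobordism, $d(Y,\s) = d(\Sigma(L),\s')$ \cite{os:absgr}. Let $X$ be a sharp filling of $\Sigma(L)$, and extend $\s'$ over $X$ so as to attain equality in \eqref{e: os}. Attaching $-W$ to $X$ changes neither $b_2$ nor $c_1^2$, so $X \cup -W$ is a sharp filling of $Y$. In the same way, attaching $W$ to a sharp filling of $-\Sigma(L)$ yields a sharp filling of $-Y$. Now apply Theorem \ref{thm: singularity} to $Y$ or $-Y$.

(2) Let $K$ be the Montesinos knot. The double-cover of $S^3 \times [0,1]$ branched along the concordance is a ribbon $\Z/2\Z$-homology cobordism. By the preceding argument, $\Sigma(K)$ is a doubly sharp L-space.

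After mirroring if necessary, write $K$ as the closure of a sum of $e$ half-twists and rational tangles with fractions $-r_1,\dots,-r_m$, where $0 < r_i < 1$ and $e > r_1 + \cdots + r_m$. If $m \leq 2$, then $K$ is a 2-bridge knot or the unknot, so suppose that $m \geq 3$. With one of its orientations, $\Sigma(K)$ bounds a negative definite star-shaped plumbing with $m$ legs. The central vertex $v$ has weight $-e$, and every other vertex has weight at most $-2$. This graph is a resolution graph of a rational singularity, since $\Sigma(K)$ is an L-space.

If $e = 1$ and $u_1,u_2,u_3$ are distinct neighbors of $v$, then $\chi(2v + u_1 + u_2 + u_3) = 0$, in violation of Artin's criterion. Hence $e \geq 2$, and the resolution is minimal. By Theorem \ref{thm: singularity}, the vertex $v$ is not bad, so $e \geq m$. Using flypes, move one half-twist into each rational tangle. This presents $K$ by $e - m \geq 0$ half-twists and tangles with fractions $1 - r_i > 0$, and the resulting diagram is alternating.
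\end{proof}

\section{Discussion.}\label{s: discussion}

\subsection{Other obstructions.}

A ribbon concordance induces injections on knot Floer homology and on Khovanov homology \cite{lz,zemke}, so a knot which is ribbon concordant to an alternating knot is thin in both theories. Greene's obstruction in \cite{g:thin} goes further, by asking for definite fillings with torsion-free $H_1$. Quasi-alternating knots pass both tests, and Issa's classification shows that there are many non-alternating, quasi-alternating Montesinos knots \cite{issa}. Theorem \ref{thm: ribbon} excludes all of them.

The knot $8_{20} = P(3,-3,2)$ is a simple instance. It is quasi-alternating, and it is ribbon, so concordance invariants cannot distinguish it from the unknot. Nevertheless, it admits no ribbon concordance to an alternating knot.

\subsection{The matroid of a doubly sharp manifold.}

Su-Wagner proved that the flow lattice of a regular matroid determines the matroid up to coloops; dually, the cut lattice determines it up to loops \cite{sw}. Changing one sharp filling at a time in Proposition \ref{p: glue}, we see that a doubly sharp manifold $Y$ has a well-defined regular matroid $M(Y)$ without loops or coloops. For an alternating link $L$, the matroid $M(\Sigma(L))$ is that of the Tait graph of a reduced alternating diagram. By Theorem \ref{thm: regular}, every regular matroid without loops or coloops has the form $M(Y)$. Those which do not come from planar graphs give doubly sharp manifolds which are not branched double-covers of alternating links.

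\subsection{A conjecture.}

Theorem \ref{thm: singularity} needs its hypothesis of rationality, since a homology sphere which bounds a homology ball, such as $\Sigma(2,3,13)$, is doubly sharp. For the same reason, the connected sum of the Poincar\'e sphere with its orientation reversal is a doubly sharp L-space. With these examples in mind, we propose the following extension.

\begin{conj}\label{conj: graph}
An irreducible graph manifold which is a doubly sharp L-space is the branched double-cover of an alternating link.
\end{conj}

Theorem \ref{thm: singularity} confirms Conjecture \ref{conj: graph} for the boundaries of definite plumbing trees. For small $H_1$, the next result shows that the correction terms cannot detect a counterexample.

\begin{prop}
Up to isomorphism, only finitely many correction term functions occur among the doubly sharp manifolds $Y$ with a given value of $|H_1(Y)|$. If $|H_1(Y)| < 81$, then $Y$ has the correction terms of the branched double-cover of an alternating link.
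\end{prop}

\begin{proof}
Let $X$ be a sharp filling of $Y$ with lattice $\Lambda$. Since $H^2(X) \to H^2(Y)$ is onto, the map $H^3(X,Y) \to H^3(X)$ is injective. By duality, the surjection $H_1(X) \to H_1(X,Y)$ is an isomorphism. The injection $H^2(X,Y) \to H^2(X)$ therefore restricts to an isomorphism of torsion subgroups, and $H^2(Y) \cong \Lambda^*/\Lambda$. Consequently, the correction term function of $Y$ is the negative of the $d$-invariant of $\Lambda$, which depends only on $M(Y)$. By the Cauchy-Binet formula, $|\Lambda^*/\Lambda|$ is the number of bases of $M(Y)$.

A connected matroid on $r$ elements has at least $r$ bases, because its base polytope has dimension $r-1$. Every component of $M(Y)$ has at least two elements, so $M(Y)$ has at most $|H_1(Y)|$ elements. This proves the first assertion.

By Tutte's excluded minor theorem, a regular matroid which does not come from a planar graph has the matroid of $K_{3,3}$ or $K_5$, or one of their duals, as a minor \cite{tutte}. These have $81$ and $125$ bases, respectively, and passing to a minor does not increase the number of bases. So if $|H_1(Y)| < 81$, then $M(Y)$ is the matroid of a connected planar graph, and the second assertion follows.
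\end{proof}

\end{document}
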